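# Limit Laws for Network Centralities in Quantum Entanglement Distribution under User Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum network that keeps its entanglements and extends them by swapping builds up an entangled graph as users request connections. Simulations by Das, Malapaka, Bapat and Das suggest that the ranked usage frequencies of its edges follow a power law, and that its size and degrees grow monomolecularly. This paper derives the underlying laws. When new requests are met by end-to-end entanglements, the limit distribution of edge centrality is obtained for any connected physical topology and general user preferences. For uniform and gaussian preferences its tail is a power law with rank exponent $1/2$ and an explicit coefficient. For power law preferences with exponent $B\in(0,1)$, the rank exponent is $\max\{B,\min\{1/2,(1-B)/(1+B)\}\}$, which is smallest at $B=\sqrt2-1$. These exponents do not depend on which end of a new link performs each swap. Over much longer horizons, and for every routing rule, the profile becomes flat for uniform preferences and exponential for gaussian ones. Conditions for monomolecular growth are also given.

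**Index Terms:** centrality, entanglement swapping, quantum networks, power law, monomolecular, branching process

## I. Introduction

Quantum networks supply remote users with entanglement. Neighbouring nodes generate it over physical links, and entanglement swapping extends it to more distant pairs. A network can also swap proactively, so that later requests find their entanglement ready. Some entanglements then feed many swaps and others almost none. An operator needs to know this imbalance in order to place memories and sources.

Das *et al.* [1] studied it by letting a *connection graph* of user requests drive an *entangled graph* of established pairs. They simulated 100 nodes with uniform, gaussian and power law preferences. They fitted power laws to the ranked edge usages, with exponents near $0.25$, $1.60$ and $0.40$ respectively, and fitted monomolecular curves $C-De^{-Ek}$ to the growth over $k$ requests. The fits leave a question open: *when is there really a power law, and how do the user preferences determine its exponent?*

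This paper answers the question for an end-to-end routing rule defined in Section III. Suppose that $N$ nodes receive $k$ requests, with $N\ll k=O(N^2)$. The distribution of edge centralities converges to an explicit law (Theorem 2). In this limit, the centrality exceeded by a small fraction $\rho$ of the edges is $\rho^{-\beta+o(1)}$. For uniform and gaussian preferences, $\beta=1/2$ (Theorem 3). If node $j$ is requested with probability proportional to $j^{-B}$, then (Theorem 4)

$$
\beta(B)=\begin{cases}1/2, & 0<B\le 1/3,\\ (1-B)/(1+B), & 1/3\le B\le \sqrt2-1,\\ B, & \sqrt2-1\le B<1.\end{cases}\tag{1}
$$

Theorem 5 extends these exponents to a whole class of swap orders. Theorems 1 and 6 hold for every routing rule. They describe the most heavily used edges and show that the uniform and gaussian power laws do not persist when $k\gg N^2$. All results are analytical.

Section II reviews earlier work and Section III sets up the model. Section IV states and proves the results, and Section V lists what remains open.

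## II. Literature Survey

The closest work is [1], which uses the proactive mechanism of [2]. [3] studies routing over pre-shared virtual links. [4] introduces the virtual neighbourhood and virtual degree of a node under continuous distribution, and [5] evaluates them on regular topologies. [6], [7] and [8] analyse networks in which random requests remove the links that they use. [9] derives scaling laws for aggregate entanglement transport. Edge load in growing trees, measured by betweenness, is computed in [10].

The tools used here come from random graph theory. The connection graph is a Norros–Reittu graph [11], whose local structure and giant component are known [12], [13]. [14] studies its cluster sizes for power law preferences, and the change of critical behaviour at $B=1/3$ is familiar from that literature. Reading a limit law from an infinite tree follows the objective method [15]. The total cost of merging random clusters is a classical topic in the analysis of union-find algorithms [16], [17]. Finite clusters that join an infinite one also occur in invasion percolation, which [18] treats on power law trees.

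Among these works, only [1] addresses the distribution of swap usage over the edges of the entangled graph, and it does so by curve fitting. The contribution of this paper is to derive that distribution and its exponents. The giant component results are used as known inputs.

## III. System Model

### A. Quantum Basics

Two nodes are entangled when they share a Bell pair such as $(|00\rangle+|11\rangle)/\sqrt2$. If node $u$ shares one pair with $i$ and another with $j$, a Bell measurement at $u$ and a classical message leave $i$ and $j$ entangled. This is a *swap at $u$*. It uses the edges $ui$ and $uj$ and creates $ij$. An entangled pair of users can then transfer a qubit by teleportation.

### B. Model Description

There are $N$ nodes joined by a connected graph of physical links. Each request names two nodes, drawn independently from a preference distribution $(p_1,\dots,p_N)$ with all $p_j>0$. A request that names one node twice is charged to no edge.

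In [1] and [2], entanglements persist and swaps are made wherever possible. This is formalized here by keeping the entangled graph closed under swapping, as in the worked example of [2]. The graph is then a disjoint union of cliques, called *clusters*.

A new entanglement $uv$ between different clusters $U\ni u$ and $V\ni v$ is a *bridge*. The names are chosen so that $|U|\ge|V|$. The resulting *merge* takes $|U||V|-1$ swaps, one for each missing edge.

A swap order is *local* if all swaps of a merge take place at $u$ or $v$. Let $i\in U\setminus\{u\}$ and $j\in V\setminus\{v\}$. In a local order, $vi$ comes from $ui$ and $uv$, and $uj$ comes from $vj$ and $uv$. The edge $ij$ comes either from $ui,uj$ or from $vi,vj$. One merge therefore uses only the following edges:

$$
\begin{aligned}
&uv: &&|U|+|V|-2\text{ times};\\
&ui\text{ and }vi\text{ together}: &&|V|\text{ times, with }ui\text{ used at least once};\\
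&uj\text{ and }vj\text{ together}: &&|U|\text{ times}.
\end{aligned}\tag{2}
$$

The *nested* order always creates $ij$ at $v$. It uses $ui$ once and $vi$ exactly $|V|-1$ times.

The edge centrality of a pair $e$ after $k$ requests is

$$f_e=S_e+R_e,$$

where $S_e$ counts the merge swaps that used $e$ and $R_e$ counts the requests for $e$. The $r$-th largest values over all $\binom N2$ pairs are written $f_{(r)}$ and $S_{(r)}$. The degree of node $j$ is $d_j(k)$, and the number of entangled pairs is $E_{\rm tot}(k)$.

A *routing rule* decides which bridges are built. Two rules are solved explicitly.

1) *End-to-end rule.* The entangled graph starts empty. A request between different clusters makes its own endpoints the bridge. If they have no physical link, the bridge is produced along a physical path whose elementary pairs are consumed. At most $N-1$ such paths are ever needed. If they have $o(N)$ hops, charging for them changes only $o(N^2)$ counters and none of the limit distributions below.

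2) *Backbone rule.* A proactive stage leaves one cluster, the backbone, and a nonempty set $O$ of isolated nodes. Each node of $O$ has a physical link into the backbone and is attached over such a link when a request first names it. This rule is modelled on the example network of [1].

The assumptions are as follows.

1) An established edge can be used repeatedly, and generation and swapping are reliable, as in [1].
2) Every request is served.
3) As $N\to\infty$, the empirical distribution of the *weights* $w_j=Np_j$ converges to that of a random variable $W>0$ with $\mathbb EW=1$. The weights are then uniformly integrable.

## IV. Results and Discussion

Table I lists the three preference distributions. There $\xi$ is uniform on $(0,1)$ and $Z_\sigma=\int_0^1e^{-(s-1/2)^2/2\sigma^2}ds$. Write $m_r=\mathbb EW^r$. The notation $a\asymp b$ means that $a/b$ stays between positive constants, and "whp" means with probability tending to one as $N\to\infty$.

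**Table I. Preference distributions**

| Preference | $p_j$ proportional to | $W$ | $m_3$ |
|---|---|---|---|
| Uniform | $1$ | $1$ | $1$ |
| Gaussian | $e^{-(j/N-1/2)^2/2\sigma^2}$ | $Z_\sigma^{-1}e^{-(\xi-1/2)^2/2\sigma^2}$ | $Z_{\sigma/\sqrt3}/Z_\sigma^3$ |
| Power law, $0<B<1$ | $j^{-B}$ | $(1-B)\xi^{-B}$ | finite iff $B<1/3$ |

Define

$$h(z)=\mathbb E[1-e^{-zW}],\qquad g(z)=\mathbb E[W(1-e^{-zW})].$$

The function $g$ is strictly concave, so $z/g(z)$ increases strictly from $t_c=1/m_2$ to infinity, with $t_c=0$ if $m_2=\infty$. Let $\lambda(t)$ be the inverse function for $t>t_c$, and let $\lambda(t)=0$ otherwise. Put

$$\theta(t)=h(\lambda(t)),\qquad \zeta(t)=g(\lambda(t))=\lambda(t)/t.$$

Let $W^*$ have the size-biased law $\mathbb P(W^*\in dw)=w\,\mathbb P(W\in dw)$. Consider a random tree in which a vertex of weight $w$ acquires links to children at the times of a Poisson process of rate $w$ on $(0,\infty)$. The children have independent weights distributed as $W^*$. Let $C(t)$ be the set of vertices joined to the root by links with times at most $t$. When the root weight is distributed as $W^*$, write $\pi_m(t)=\mathbb P(|C(t)|=m)$.

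Let $G_N(t)$ be the graph at time $t$ when each pair $ij$ is linked independently at rate $w_iw_j/N$. Three known facts are used.

**(K1)** [11], [13, Ch. 3]. Fix $\tau$ and sample finitely many nodes independently, uniformly or in proportion to weight. Their neighbourhoods of any fixed depth in $G_N(\tau)$ are whp disjoint. They converge in law to those of independent trees cut at time $\tau$, with root weights $W$ or $W^*$ respectively. Link times may be included, since given the links they are independent and uniform on $[0,\tau]$.

**(K2)** [12], [13, Ch. 3]. Given root weight $w$, the set $C(t)$ is infinite with probability $1-e^{-w\lambda(t)}$. This averages to $\theta(t)$ under $W$ and to $\zeta(t)$ under $W^*$. The largest component of $G_N(t)$ has $\theta(t)N+o_p(N)$ nodes, and the second largest has $o_p(N)$. The largest is called the *giant* when $\theta(t)>0$.

**(K3)** [19]. A Galton–Watson tree has $m$ vertices with probability $1/m$ times the probability that $m$ independent offspring numbers sum to $m-1$.

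### A. Edge properties

#### 1) The most heavily used edges

**Theorem 1.** *The following hold for every physical topology and request sequence.*

*(a) For any routing rule and swap order, $\sum_eS_e\le N(N-1)$ and $S_{(r)}\le\min\{N-2,\,N^2/r\}$.*

*(b) For any routing rule and local order, once the entangled graph is complete, $S_{(r)}\ge(N-r-1)/4$ for $1\le r\le N-1$.*

*(c) Under the backbone rule with a local order, count only the swaps after the proactive stage. Suppose that all of $O$ has been attached and that no node is an end of more than $\delta$ of these bridges. Then $0\le S_{(r)}-(N-r-1)\le2\delta$ for $r\le|O|$, and $S_{(r)}\le2\delta$ for $r>|O|$.*

*Proof.* (a) Each swap creates one edge and uses two, which bounds the sum and gives $S_{(r)}\le N^2/r$. A swap that uses $e$ completes one of the $N-2$ triangles on $e$, and each triangle is completed only once.

(b) Trace the larger cluster of each merge backwards from the final cluster. This gives a chain $U_0\subset U_1\subset\cdots$ with $|U_0|=1$, $U_{\ell+1}=U_\ell\cup V_\ell$ and $|V_\ell|\le|U_\ell|$. By (2), merge $\ell$ uses $|V_\ell|$ distinct edges at least $(|U_\ell|-1)/2$ times each. They are the bridge and one of $uj,vj$ for each $j$. They lie within $U_{\ell+1}$ and meet $V_\ell$, so different merges give different edges.

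Take the largest $\ell$ with $N-|U_\ell|\ge r$. The merges from $\ell$ onwards give at least $r$ edges with $S_e\ge(|U_\ell|-1)/2$. By the choice of $\ell$, $2|U_\ell|\ge|U_{\ell+1}|\ge N-r+1$.

(c) A bridge that attaches one node to a cluster of size $a$ is used $a-1$ times in that merge. This gives the values $N-r-1$ for $1\le r\le|O|$. Every other use of an edge adds one and is caused by a later bridge at one of its two ends. There are at most $2\delta$ such uses. ∎

By (a) and (b), the number of edges with $S_e\ge N/8$ is eventually of order $N$, whatever the preferences. This agrees with the roughly 100 prominent edges reported in [1] for $N=100$.

#### 2) The limit distribution

Take a tree with root weight $W$, and let $T=\inf\{t:|C(t)|=\infty\}$. By (K2), $T$ has the continuous distribution function $\theta$. If the cluster of the root becomes infinite through a link acquired by the root at time $T$, let $D$ be its size just before $T$, minus one. Otherwise let $D=0$.

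Let $(W',T',D')$ be an independent copy. Put $T^*=\max(T,T')$, and let $J=D$ if $T>T'$ and $J=D'$ otherwise. Finally, put

$$H(s)=\int_s^\infty(1-\zeta(t))\,dt .$$

Once $\zeta(t)\ge1/2$, the integrand $\mathbb E[We^{-t\zeta(t)W}]$ is at most $\mathbb E[We^{-tW/2}]$, whose integral over $t>0$ is $2$. Hence $H(0)<\infty$.

**Theorem 2.** *Use the end-to-end rule and the nested order. Suppose that $k/N\to\infty$ and $2k/N^2\to\kappa\in[0,\infty)$. For each integer $x\ge0$, the fraction of pairs with $f_e=x$ converges in probability to $\mathbb P(F=x)$, where*

$$F=J+\mathrm{Poisson}(\mu),\qquad \mu=(W+W')H(T^*)+\kappa WW'.\tag{3}$$

*The Poisson variable is drawn conditionally on $(W,W',T^*,J)$.*

*Proof.* **Step 1: the record of an edge.** Let $J_e=|V|-1$ if $e$ is created as an edge $vi$ of a merge, and $J_e=0$ otherwise. List the sizes $|V|$ of the merges in which $e$ is an edge $ui$. Call these its *absorbed sizes*, with number $K_e$ and sum $X_e$. The value $J_e$ and this list form the *record* of $e$, which does not depend on the swap order.

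A node belongs to the smaller cluster of a merge at most $\log_2N$ times, because its cluster at least doubles each time. So at most $2N\log_2N$ edges ever play the role of $uv$, $uj$ or $vj$. For all other edges, (2) gives

$$K_e\le S_e\le J_e+X_e\ \ \text{(local orders)},\qquad S_e=J_e+K_e\ \ \text{(nested order)}.\tag{4}$$

It is therefore enough to find the joint limit of the record and $R_e$.

**Step 2: a finite horizon.** Let requests arrive as a Poisson process of rate $N/2$. The clusters at time $t$ are then the components of $G_N(t)$, and request $k$ whp arrives after any fixed time $\tau$.

Choose a pair $ij$ uniformly. Its record changes only when a bridge has $i$ or $j$ as an end. By (K2), at most $(1-\theta(\tau))N+o_p(N)$ bridges are built after $\tau$. The record thus changes after $\tau$ with probability at most $4(1-\theta(\tau))+o(1)$. Since $\theta(\tau)\to1$, it suffices to work up to time $\tau$ and then let $\tau\to\infty$.

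**Step 3: passing to two trees.** By (K1), the expected fraction of nodes in components of $G_N(t)$ with at least $\ell$ nodes has a limit, which decreases to $\theta(t)$ as $\ell\to\infty$. By (K2), the giant accounts for $\theta(t)$. A sampled node is therefore either in the giant or in a component whose size is bounded in probability. Uniform integrability gives the same conclusion for sampling in proportion to weight.

Delete $i$ and $j$. The requests naming them up to time $\tau$ are independent of the remaining graph. They arrive at rates $(1+o(1))w_i$ and $(1+o(1))w_j$, their partners are drawn in proportion to weight, and whp none is for $ij$ itself. Condition on their finitely many arrival times, which are then fixed times for the remaining graph.

At each of these times, note the component size of each partner, writing $\infty$ for the giant. By (K1) and the preceding observation, this array converges in law to the corresponding array for independent trees with root weights $W^*$. Moreover, two partners whp share a component only if it is the giant. Restoring $i$ and $j$ gives two independent trees with root weights $W$ and $W'$.

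It follows that, whp, a request at $i$ changes the record of $ij$ in only two cases:

- Both $i$ and $j$ are in the giant and the partner is not. The size of the partner's cluster is then added to the list.
- Both $j$ and the partner are in the giant and $i$ is not. Then $ij$ is created, and $J_{ij}$ is the size of the cluster of $i$, minus one.

Requests at $j$ are symmetric. The second case gives $J$ in the limit.

For the first case, reveal each link at the two roots at its own time, together with its entire subtree. Then $T^*$ is a stopping time and $J$ is known at $T^*$. By the strong Markov property, given $(W,W',T^*,J)$, the numbers of absorbed sizes equal to $m=1,2,\dots$ are independent Poisson variables with means

$$\nu(m)=(W+W')\int_{T^*}^\infty\pi_m(t)\,dt.\tag{5}$$

Since $\sum_m\pi_m(t)=1-\zeta(t)$, their total number $K$ is Poisson with mean $(W+W')H(T^*)$.

**Step 4: requests and concentration.** Given the history up to $\tau$, there remain $(1+o_p(1))k$ requests, each for $ij$ with probability $2w_iw_j/N^2$. So $R_{ij}$ converges to a conditionally independent Poisson variable $R$ with mean $\kappa WW'$. Thus $f_{ij}$ converges in law to $J+K+R=F$.

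The same argument with four deleted nodes shows that two independently chosen pairs have asymptotically independent records and request counts. The variance of each empirical frequency therefore tends to zero. ∎

Put $\bar F(x)=\mathbb P(F>x)$ and $Q(\rho)=\min\{x\ge0:\bar F(x)\le\rho\}$. Theorem 2 implies that the centrality at rank $\lceil\rho\binom N2\rceil$ converges in probability to $Q(\rho)$, for all but countably many $\rho\in(0,1)$. Thus $Q$ is the limiting rank-frequency curve. Its behaviour for small $\rho$ rests on the next lemma.

**Lemma 1.** *For $n\ge1$, let $\Gamma$ be a sum of $n$ unit exponential variables and $\Sigma$ a sum of $n+1$ copies of $W^*$, all independent. Put $\Lambda_n=\lambda(\Gamma/\Sigma)$. Then*

$$\mathbb P(J=n)=2\int_0^\infty\theta(t)\zeta(t)\pi_{n+1}(t)\,dt=\frac{2\,\mathbb E[\Lambda_nh(\Lambda_n)]}{n(n+1)}.\tag{6}$$

*Further, with $\Delta(z)=\frac12\mathbb E[W(1-e^{-zW/2})^2]$ for $z>0$:*

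*(i) $\mathbb P(\Lambda_n>z)\le e^{-n\Delta(z)}$.*

*(ii) If $n\Delta(z)=1$ and $g(z)\le1/4$, then $\mathbb P(\Lambda_n>z)\ge c_0$ for an absolute constant $c_0>0$.*

*(iii) $\mathbb E[\Lambda_n;\Lambda_n>1]\le(n+1)e^{-n\Delta(1)/2}$.*

*Proof.* The event $\{J=n,\,T>T'\}$ requires a link at the first root at some time $t$, at which three conditions hold. The cluster of that root has size $n+1$, the cluster of the new child is infinite, and the cluster of the second root is infinite. Links arrive at rate $W$, which size-biases the root weight. The three conditions therefore contribute the factors $\pi_{n+1}(t)$, $\zeta(t)$ and $\theta(t)$. Symmetry gives the first equality in (6).

With root weight $W^*$, the set $C(t)$ is a Galton–Watson tree with offspring law $\mathrm{Poisson}(tW^*)$. By (K3),

$$\pi_{n+1}(t)=\frac1{n+1}\,\mathbb E\left[\frac{e^{-t\Sigma}(t\Sigma)^n}{n!}\right].$$

Using $\zeta(t)=\lambda(t)/t$,

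$$\theta(t)\zeta(t)\pi_{n+1}(t)=\frac{\lambda(t)h(\lambda(t))}{n(n+1)}\,\mathbb E\left[\frac{\Sigma e^{-t\Sigma}(t\Sigma)^{n-1}}{(n-1)!}\right].$$

The last expectation is the density of $\Gamma/\Sigma$ at $t$. This proves (6).

Next, $\Lambda_n>z$ holds exactly when $\Gamma/\Sigma>z/g(z)$, that is, when $M=\exp(g(z)\Gamma-z\Sigma)$ exceeds one. Since $\mathbb Ee^{-zW^*}=1-g(z)$,

$$\mathbb EM^s=\frac{(1-g(sz))^{n+1}}{(1-sg(z))^n}\qquad\text{for }s>0,\ sg(z)<1 .$$

Expanding the square shows that $\Delta(z)=g(z/2)-g(z)/2$. Hence $\mathbb EM^{1/2}\le(1-\Delta(z))^n\le e^{-n\Delta(z)}$, and Markov's inequality gives (i).

For (ii), note that $2g(z)-g(2z)=2\Delta(2z)\le8\Delta(z)$. So $\mathbb EM^2\le(1+16\Delta(z))^n\le e^{16}$. Also

$$\mathbb E[M;M>1]\ge\mathbb EM-\mathbb EM^{1/2}\ge\tfrac34-e^{-1}.$$

The Cauchy–Schwarz inequality gives $\mathbb P(M>1)\ge(\frac34-e^{-1})^2e^{-16}$.

For (iii), use $\lambda(t)\le t$ and $\mathbb E[1/W^*]=1$. The square $\Sigma^2$ is at least the product of the first two summands, so $\mathbb E\Lambda_n^2\le\mathbb E\Gamma^2=n(n+1)$. Now apply Cauchy–Schwarz and (i). ∎

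The Poisson part of (3) is controlled by the usual Chernoff bounds, which give, for large $x$,

$$\tfrac12\mathbb P(\mu>2x)\le\mathbb P(K+R>x)\le\mathbb P(\mu>x/8)+(e/8)^x.\tag{7}$$

#### 3) Endpoints drawn from uniform and gaussian distributions

**Theorem 3.** *If $m_3<\infty$, then for every $\kappa\in[0,\infty)$,*

$$\bar F(x)\sim\frac{2}{m_3x^2}\quad(x\to\infty),\qquad Q(\rho)\sim\sqrt{\frac{2}{m_3\rho}}\quad(\rho\to0).$$

*This covers uniform preferences, gaussian preferences and power law preferences with $B<1/3$.*

*Proof.* As $z\to0$, $g(z)=m_2z-m_3z^2/2+o(z^2)$. Hence $\lambda(t)\sim(2m_2^2/m_3)(t-t_c)$ as $t\downarrow t_c$.

The variable $W^*$ has mean $m_2$ and second moment $m_3$. By the central limit theorem, $\sqrt n(\Gamma/\Sigma-t_c)$ is asymptotically normal with mean zero and variance $m_3/m_2^4$. So $\sqrt n\Lambda_n$ converges in law to $2\max(\mathcal N,0)/\sqrt{m_3}$, where $\mathcal N$ is standard normal.

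The ratio $\Delta(z)/z^2$ is decreasing, so $\Delta(z)\ge\Delta(1)z^2$ on $(0,1]$. By Lemma 1(i), the variables $n\Lambda_n^2\mathbf 1\{\Lambda_n\le1\}$ are uniformly integrable. By (iii), the event $\Lambda_n>1$ contributes an exponentially small amount to (6). Since $h(z)\le\min(z,1)$ and $h(z)\sim z$ at zero,

$$n\,\mathbb E[\Lambda_nh(\Lambda_n)]\to\frac2{m_3}.$$

Thus $\mathbb P(J=n)\sim4/(m_3n^3)$ and $\mathbb P(J>x)\sim2/(m_3x^2)$.

Finally, $\mathbb E\mu^3<\infty$, so (7) gives $\mathbb P(K+R>x)=O(x^{-3})$. For $0<\varepsilon<1$,

$$\mathbb P(J>x)\le\bar F(x)\le\mathbb P(J>(1-\varepsilon)x)+\mathbb P(K+R>\varepsilon x).$$

Let $x\to\infty$ and then $\varepsilon\to0$. Inverting the result gives the statement for $Q$. ∎

#### 4) Endpoints drawn from a power law distribution

**Theorem 4.** *For power law preferences with $0<B<1$, and $\beta$ as in (1),*

$$\bar F(x)\asymp x^{-1/\beta(B)}L(x)\qquad(x\to\infty).$$

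*Here $L(x)=1/\ln x$ if $B=1/3$, $L(x)=\ln x$ if $\kappa>0$ and $B\ge\sqrt2-1$, and $L(x)=1$ otherwise. In particular, $Q(\rho)=\rho^{-\beta(B)+o(1)}$ as $\rho\to0$.*

*Proof.* Theorem 3 covers $B<1/3$, so let $B\ge1/3$.

**The tail of $J$.** The density of $W$ is proportional to $w^{-1-1/B}$ on $w\ge1-B$, and $\Delta(z)\asymp\mathbb E[W\min(1,zW)^2]$. Splitting the integral at $w=1/z$ gives, for $0<z\le1$,

$$\Delta(z)\asymp z^2\ln(e/z)\quad(B=1/3),\qquad\Delta(z)\asymp z^{1/B-1}\quad(B>1/3).$$

For large $n$, define $z_n$ by $n\Delta(z_n)=1$, so that $z_n\to0$. Lemma 1(ii) gives

$$\mathbb E[\Lambda_nh(\Lambda_n)]\ge c_0z_nh(z_n)\asymp z_n^2 .$$

There are constants $c,\gamma>0$ such that $n\Delta(z)\ge c(z/z_n)^\gamma$ on $[z_n,1]$. By Lemma 1(i) and (iii),

$$\mathbb E[\Lambda_nh(\Lambda_n)]\le\int_0^12ze^{-n\Delta(z)}dz+(n+1)e^{-n\Delta(1)/2}=O(z_n^2).$$

Hence $\mathbb P(J=n)\asymp z_n^2/n^2$. Here $z_n^2\asymp1/(n\ln n)$ for $B=1/3$, and $z_n^2\asymp n^{-2B/(1-B)}$ for $B>1/3$. Summing over $n>x$,

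$$\mathbb P(J>x)\asymp\begin{cases}x^{-2}/\ln x,&B=1/3,\\ x^{-(1+B)/(1-B)},&B>1/3.\end{cases}\tag{8}$$

**The tail of $K+R$.** Since $H\le H(0)$ and $\mathbb P(W>x)\asymp x^{-1/B}$, the first term of $\mu$ exceeds $x$ with probability $O(x^{-1/B})$. For a matching lower bound, fix $t_1>t_c$. That term exceeds $x$ whenever $W>x/H(t_1)$ and $T,T'\le t_1$. By (K2), this event has probability at least

$$\mathbb P\big(W>x/H(t_1)\big)\,\big(1-e^{-(1-B)\lambda(t_1)}\big)\,\theta(t_1)\asymp x^{-1/B}.$$

For independent uniform variables, $\mathbb P(\xi\xi'\le y)=y(1+\ln(1/y))$ on $(0,1)$. So $\mathbb P(WW'>x)\asymp x^{-1/B}\ln x$. By (7),

$$\mathbb P(K+R>x)\asymp\begin{cases}x^{-1/B},&\kappa=0,\\ x^{-1/B}\ln x,&\kappa>0.\end{cases}\tag{9}$$

**Combining the tails.** Both parts of $F$ are nonnegative, and $F>x$ forces one of them to exceed $x/2$. So $\bar F$ has the order of the larger of (8) and (9). The inequality $(1+B)/(1-B)<1/B$ is equivalent to $B^2+2B-1<0$, that is, to $B<\sqrt2-1$. ∎

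#### 5) Other swap orders

**Theorem 5.** *Take preferences as in Theorem 3 or 4, the end-to-end rule, and $k$ as in Theorem 2. There are constants $c_1,c_2,x_0>0$ with the following property. For any local swap order and any fixed $x\ge x_0$, the fraction of pairs with $f_e>x$ whp lies between $c_1\bar F(x)$ and $c_2\bar F(x)$.*

*Proof.* The records converge as in Theorem 2. Let $X$ be the limiting sum of absorbed sizes, and let $Y=\sum_mm\nu(m)$ be its conditional mean. Put $q=3$ if $m_3<\infty$, and $q=1/B$ otherwise. Since $\mathbb E[(W+W')\mathbf 1\{T^*\le t\}]=2\zeta(t)\theta(t)$, equations (5) and (6) give

$$\mathbb E\nu(m)=\mathbb P(J=m-1),\qquad m\ge2.\tag{10}$$

**The tail of $Y$.** The generating function $\Phi(s)=\sum_m\pi_m(t)s^m$ satisfies $\Phi=s[1-g(t(1-\Phi))]$. For $t>t_c$, concavity gives $tg'(\lambda)<1$. Differentiating and letting $s\uparrow1$ yields

$$\sum_mm\pi_m(t)=\frac{1-g(\lambda)}{1-tg'(\lambda)}=\frac{1-g(\lambda)}{g(\lambda)}\,\lambda'(t),$$

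where the second equality follows by differentiating $\lambda=tg(\lambda)$. Therefore $Y\le WI(T')+W'I(T)$, with

$$I(s)=\int_{\lambda(s)}^\infty\frac{1-g(z)}{g(z)}\,dz\le\frac{1+\ln^+(1/\lambda(s))}{g(1)}.$$

The bound uses $g(z)\ge g(1)\min(z,1)$ and $\int_0^\infty(1-g)=1$. Since $\mathbb P(\lambda(T')\le z)=h(z)\le z$, the variable $I(T')$ has all moments. It is independent of $W$, so $\mathbb P(Y>x)=O(x^{-q})$.

**Upper bound.** Put $a=q+1$, and let $X'$ be the sum of the absorbed sizes that are at most $x/a$. By convexity, for $s>0$,

$$\ln\mathbb E[e^{sX'}\mid\nu]\le(aY/x)(e^{sx/a}-1).$$

When $Y<x$, the choice $e^{sx/a}=x/Y$ gives $\mathbb P(X'>x\mid\nu)\le(eY/x)^a$. The larger sizes are handled by (10). Thus

$$\mathbb P(X>x)\le\mathbb P(J+1>x/a)+\mathbb E\min\{1,(eY/x)^a\}.$$

The second term is $O(x^{-q})$, and both terms are $O(\bar F(x))$ by Theorems 3 and 4. By (4), the fraction of pairs with $f_e>x$ is at most $\bar F(x/2)+\mathbb P(X>x/2)+o_p(1)$. This proves the upper bound.

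**Lower bound.** By (4), the fraction is at least $\mathbb P(K+R>x)-o_p(1)$.

For a second bound, take an edge $ui$ with an absorbed size above $2x$, and consider the first such merge. By (2), either $ui$ or $vi$ is used more than $x$ times in it. The edge $vi$ is created in that merge, so it is paired in this way with only one edge $ui$. The required fraction is thus at least half the fraction of edges with an absorbed size above $2x$.

Put $\nu_x=\sum_{m>2x}\nu(m)\le Y/(2x)$. In the limit, the second bound is

$$\tfrac12\mathbb E[1-e^{-\nu_x}]\ge\tfrac14\big(\mathbb E\nu_x-\mathbb E[\nu_x;\nu_x>1]\big)\ge\tfrac14\mathbb P(J>2x)-O(x^{-q}).$$

If $m_3<\infty$, this is already of order $\bar F(x)$. Otherwise (9) shows that the first bound is at least of order $x^{-q}$. A suitable fixed convex combination of the two bounds is then at least a constant times

$$\mathbb P(J>2x)+\mathbb P(K+R>x)\ge\bar F(3x)\asymp\bar F(x).\qquad∎$$

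#### 6) Comparing the three distributions over long horizons

**Theorem 6.** *Let $k/N^2\to\infty$. For every routing rule and swap order, the empirical distribution of $N^2f_e/(2k)$ converges weakly, in probability, to the law of $WW'$. Its value at rank $\lceil\rho\binom N2\rceil$, for $0<\rho<1$, converges to the last column of Table II.*

*Proof.* Choose a pair $ij$ uniformly. Theorem 1(a) gives $\mathbb ES_{ij}\le2$, so $N^2S_{ij}/(2k)\to0$ in probability. Given the pair, $N^2R_{ij}/(2k)$ has mean $w_iw_j$ and variance at most $w_iw_jN^2/(2k)$. Hence $N^2f_{ij}/(2k)-w_iw_j\to0$ in probability, which proves the first claim.

For uniform preferences, $WW'=1$. For gaussian preferences, $WW'=Z_\sigma^{-2}e^{-d^2/2\sigma^2}$, where $d$ is the distance of $(\xi,\xi')$ from the centre of the unit square. A disc of radius $d\le1/2$ has area $\rho=\pi d^2$, which gives the stated curve. For power law preferences, $WW'=(1-B)^2(\xi\xi')^{-B}$, and the law of $\xi\xi'$ was given above. ∎

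**Table II. Rank-frequency laws**

| Preference | $Q(\rho)$ as $\rho\to0$ (setting of Theorem 2) | Normalized profile for $k\gg N^2$ (any rule) |
|---|---|---|
| Uniform | $\sim\sqrt{2/\rho}$ | $1$ |
| Gaussian | $\sim\sqrt{2/(m_3\rho)}$ | $Z_\sigma^{-2}e^{-\rho/(2\pi\sigma^2)}$ for $\rho\le\pi/4$ |
| Power law | $\rho^{-\beta(B)+o(1)}$ | $(1-B)^2y^{-B}$, where $y\in(0,1)$ solves $y(1+\ln(1/y))=\rho$ |

#### 7) Entanglement build up

The growth laws follow from elementary counting and (K2).

**Proposition 1.** *(a) Under the backbone rule,*

$$\mathbb EE_{\rm tot}(k)=\binom N2-(N-1)\sum_{i\in O}(1-p_i)^{2k}+\sum_{\substack{i,j\in O\\ i<j}}(1-p_i-p_j)^{2k}.$$

*(b) Let $2k/N\to t$. Under the end-to-end rule, $E_{\rm tot}(k)/\binom N2\to\theta(t)^2$ in probability. Under every routing rule, this ratio is at least $\theta(t)^2-o_p(1)$. As $t\to\infty$, $1-\theta(t)^2\sim2\,\mathbb Ee^{-tW}$.*

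*Proof.* (a) If $n$ nodes of $O$ have not been named, then $E_{\rm tot}=\binom{N-n}2=\binom N2-(N-1)n+\binom n2$. Take expectations over the $2k$ independent endpoints.

(b) Under the end-to-end rule, the clusters are the components of the connection graph. The limit follows from (K2), since monotonicity in $k$ and continuity of $\theta$ allow $k$ to be replaced by Poisson time. Any rule that serves every request places each of these components inside one cluster, which gives the lower bound.

Finally, $1-\theta(t)=\mathbb Ee^{-\lambda W}$, and $t-\lambda=\mathbb E[\lambda We^{-\lambda W}]/\zeta\to0$ by dominated convergence. The slope of $\ln\mathbb Ee^{-zW}$ lies in $[-1,0]$, so $1-\theta(t)\sim\mathbb Ee^{-tW}$. ∎

For uniform preferences, the end-to-end curve has the monomolecular asymptote $1-2e^{-t}$, with $t=2k/N$. In general, $e^{ct}\,\mathbb Ee^{-tW}$ has a finite positive limit only if $c$ is the smallest value of $W$ and $W$ has an atom there. The gaussian and power law weights have no atoms, so their distance from saturation is not asymptotic to a single exponential.

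### B. Node properties

**Proposition 2.** *(a) Under the backbone rule, a node $j$ of the initial backbone has*

$$\mathbb Ed_j(k)=N-1-\sum_{i\in O}(1-p_i)^{2k}.$$

*This is exactly monomolecular if and only if all nodes of $O$ have the same preference $p$. The parameters are then $C=N-1$, $D=|O|$ and $E=-2\ln(1-p)$.*

*(b) Under the end-to-end rule, let $2k/N\to t>t_c$ and $w_j\to w$. Then $d_j(k)/N$ converges in law to a variable that equals $\theta(t)$ with probability $1-e^{-w\lambda(t)}$, and zero otherwise.*

*Proof.* (a) Node $j$ is entangled with every other node except the unnamed nodes of $O$. This gives the formula. The criterion holds because distinct geometric sequences are linearly independent.

(b) Delete $j$ as in Step 3 of Theorem 2. Its number of partners in the giant converges to a Poisson variable with mean $wt\zeta(t)=w\lambda(t)$. If there is such a partner, the cluster of $j$ has $\theta(t)N+o_p(N)$ nodes. Otherwise its size is bounded in probability. Poisson time is converted to $k$ as in Proposition 1. ∎

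A degree therefore stays small until the node joins the giant, and then jumps onto a curve shared by all its members. This is consistent with the delayed jumps reported in [1].

### C. Discussion

Two effects compete in (1). Large clusters join the giant soon after it forms, and their entry nodes must pass entanglement on to all their members. This gives the term $J$ and a power law even under uniform demand. Popular nodes absorb many clusters and receive many requests, which gives $K+R$. Beyond $B=1/3$, stronger preferences make the first tail lighter and the second heavier, and the two cross at $B=\sqrt2-1$. For the values $B=0.25$, $0.5$ and $0.75$ considered in [1], the rank exponents are $0.5$, $0.5$ and $0.75$.

For resource allocation, $Q(\rho)$ is the usage budget per edge that suffices for all but a fraction $\rho$ of the edges. Swap usage is a one-off cost of at most $N-2$ per edge, whereas request usage grows at rate $2p_ip_j$. Permanent upgrades should therefore follow the products $p_ip_j$, since an early ranking is dominated by the build up.

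Theorems 2–5 concern the end-to-end rule, with $N\to\infty$ before the tail is taken. They are not proved for the forwarding heuristic of [2], which retains relay links, and they do not predict the constants fitted at $N=100$ in [1]. Theorem 1(a), (b), Theorem 6 and the lower bound in Proposition 1(b) apply to any routing rule under the stated assumptions, including rules that retain relay links.

## V. Conclusion and Future Work

This paper derived the limit distribution of edge centrality in an entangled graph driven by user requests under end-to-end routing. Its tail is a power law, with rank exponent $1/2$ when the preference weights have a finite third moment and exponent (1) for power law preferences. The exponent is the same for all local swap orders. Over long horizons the profile is set by the preferences alone, for every routing rule. Monomolecular growth is exact for the expected degree of a backbone node when the remaining nodes are equally popular.

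Open problems include the exponent when relay links are retained and the range of ranks over which the power law holds at finite $N$. Decoherence, which allows clusters to split, also remains to be treated.

## References

[1] D. Das, S. K. Malapaka, J. Bapat, and D. Das, "Network centralities in quantum entanglement distribution due to user preferences," arXiv:2308.08170, 2023.

[2] D. Das, S. K. Malapaka, J. Bapat, and D. Das, "A proactive connection setup mechanism for large quantum networks," arXiv:2012.13566, 2020.

[3] K. Chakraborty, F. Rozpędek, A. Dahlberg, and S. Wehner, "Distributed routing in a quantum internet," arXiv:1907.11630, 2019.

[4] Á. G. Iñesta and S. Wehner, "Performance metrics for the continuous distribution of entanglement in multi-user quantum networks," arXiv:2307.01406, 2023.

[5] L. Talsma, Á. G. Iñesta, and S. Wehner, "Continuously distributing entanglement in quantum networks with regular topologies," arXiv:2402.01527, 2024.

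[6] M. Kim and F. Radicchi, "Shortest-path percolation on random networks," *Phys. Rev. Lett.*, vol. 133, 2024.

[7] X. Meng, B. Hao, B. Ráth, and I. A. Kovács, "Path percolation in quantum communication networks," *Phys. Rev. Lett.*, vol. 134, 2025.

[8] V. H. F. Francheto and T. Peron, "Shortest-path percolation and structural robustness of quantum internet networks," arXiv:2611.21855, 2026.

[9] J. Kim and P. Popovski, "Scaling laws of quantum networks: An entanglement transport framework," arXiv:2609.39690, 2026.

[10] A. Fekete, G. Vattay, and L. Kocarev, "Distribution of edge load in scale-free trees," arXiv:0712.1928, 2007.

[11] I. Norros and H. Reittu, "On a conditionally Poissonian graph process," *Adv. Appl. Probab.*, vol. 38, 2006.

[12] B. Bollobás, S. Janson, and O. Riordan, "The phase transition in inhomogeneous random graphs," *Random Structures Algorithms*, vol. 31, 2007.

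[13] R. van der Hofstad, *Random Graphs and Complex Networks*, vol. 2. Cambridge University Press, 2024.

[14] D.-S. Lee, K.-I. Goh, B. Kahng, and D. Kim, "Evolution of scale-free random graphs: Potts model formulation," arXiv:cond-mat/0404126, 2004.

[15] D. Aldous and J. M. Steele, "The objective method: Probabilistic combinatorial optimization and local weak convergence," in *Probability on Discrete Structures*. Springer, 2004.

[16] D. E. Knuth and A. Schönhage, "The expected linearity of a simple equivalence algorithm," *Theoret. Comput. Sci.*, vol. 6, 1978.

[17] P. Chassaing and R. Marchand, "Merging costs for the additive Marcus–Lushnikov process, and Union-Find algorithms," arXiv:math/0406094, 2004.

[18] R. Gündlach and R. van der Hofstad, "Invasion percolation on power-law branching processes," arXiv:2208.07827, 2022.

[19] M. Dwass, "The total progeny in a branching process and a related random walk," *J. Appl. Probab.*, vol. 6, 1969.
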